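\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[Cohomology of Painlev\'e divisors]{Cohomology of the Painlev\'e divisors of the Toda lattices of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the real Painlev\'e divisors $\Theta_J$ of the nonperiodic Toda lattice of type $A_l$, for every rank $l$ and every connected subdiagram $J$. This includes all divisors of codimension one. The mod 2 cohomology ring of $\Theta_J$ is shown to be the quotient of that of the compactified isospectral manifold by the classes of the subsystems labeled by $J$, and its Poincar\'e polynomial is given explicitly. Over a field of characteristic different from 2 we also compute all the Betti numbers, apart from two in a family of cases which begins at $A_{11}$. Finally we disprove two conjectures of Casian and Kodama on the homeomorphism types of the divisors.
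\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The solutions of the nonperiodic Toda lattice on a split semisimple Lie algebra of rank $l$ are expressed by functions $\tau_1,\dots,\tau_l$, and they blow up at the zeros of these functions. Flaschka and Haine \cite{FH} compactified the isospectral manifold in the flag manifold, where the added points form the Painlev\'e divisors $\Theta_{\{k\}}=\{\tau_k=0\}$. For a subdiagram $J$ of the Dynkin diagram one puts $\Theta_J=\bigcap_{k\in J}\Theta_{\{k\}}$.

The real compactified manifold $X$ was described by Kodama and Ye \cite{KY} and by Casian and Kodama \cite{CKtoric}. In type $A$ it is the real permutohedral variety. Its rational Betti numbers were found by Henderson \cite{He}, and its rational cohomology ring by Choi and Yoon \cite{CY}.

Less is known about the divisors, which are singular in general. In \cite{CK}, Casian and Kodama determined their topology in rank two and for $A_3$. They conjectured a combinatorial model, made of ``negative walls'', from which the homology could be computed in any rank. Their later work \cite{CKinv} relates the numbers of blow-ups along the flow to the cohomology of compact groups. In type $A$, when $J$ is connected and contains an end node, $\Theta_J$ is a De Concini--Procesi model \cite{DP} of a generic hyperplane arrangement, so that case is covered by Feichtner and Yuzvinsky \cite{FY} and Rains \cite{Ra}. For the other nodes, $\tau_k$ is a configuration polynomial, and resolutions of the corresponding hypersurfaces are studied in \cite{BDSW}. We know of no computation of the homology of these real divisors beyond $A_3$.

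In this paper we treat every connected $J$ in every $A_l$. Section \ref{s:toda} recalls the background. In Section \ref{s:int} we describe $\Theta_J$ by a problem of rational interpolation, and show that its homeomorphism type does not depend on the spectrum.

In Section \ref{s:two} we prove (Theorem \ref{ring})
\[
H^*(\Theta_J;\F_2)=H^*(X;\F_2)/(x_S:|S|\in J),
\]
where the $x_S$ are the classes of the subsystems, and we give the Poincar\'e polynomial.

In Section \ref{s:odd} we use a field of characteristic different from 2 (Theorem \ref{odd}). The Betti numbers agree with those of $X$ up to about half the dimension of $\Theta_J$, and vanish beyond it. We also compute the two Betti numbers at the transition, unless the numbers of nodes on the two sides of $J$ are both odd and at least 5. In particular, the Betti numbers over all fields are obtained for every connected $J$ when $l\le10$, and for every $\Theta_{\{k\}}$ when $l$ is even or $k$ is odd. Section \ref{s:ex} lists examples.

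Then in Section \ref{s:wall} we return to the conjectures of \cite{CK}. Conjecture 4.2 there fails in every dimension at least two. Conjecture 6.18, on the negative walls, holds at the end nodes of $A_l$ and fails at all the other nodes when $l\ge4$.

\section{The Toda lattice and the permutohedral variety}\label{s:toda}

Put $n=l+1$ and $[n]=\{1,\dots,n\}$. The Lax matrix $L$ of the $A_l$ Toda lattice is a real traceless tridiagonal matrix with ones on the superdiagonal. As in \cite{CK}, we fix
\[
F(z)=\det(z-L)=\prod_{i=1}^n(z-\lambda_i),\qquad \lambda_1<\dots<\lambda_n .
\]
The compactified isospectral manifold $X$ is the closure, in the real flag manifold, of the orbit of $w_0B^+$ under the centralizer of the companion matrix of $F$. The divisor $\Theta_{\{k\}}$ is the zero set in $X$ of the $k$-th leading principal minor \cite{FH,CK}.

The companion matrix is diagonalized by the Vandermonde matrix $V$ with columns $(1,\lambda_i,\dots,\lambda_i^{n-1})^t$. By the Lagrange formula for $V^{-1}$, the points of the orbit are
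\[
V\operatorname{diag}(y_i)V^{-1}w_0B^+=V\operatorname{diag}\bigl(y_i/F'(\lambda_i)\bigr)V^tB^+,\qquad y\in(\R^*)^n/\R^* .
\]
Write $y_I=\prod_{i\in I}y_i$, and let $\Delta_I$ be the Vandermonde determinant of $(\lambda_i)_{i\in I}$. The Cauchy--Binet formula gives
\begin{equation}\label{tau}
\tau_k=\sum_{|I|=k}\frac{\Delta_I^2}{\prod_{i\in I}F'(\lambda_i)}\,y_I .
\end{equation}
Since no $\Delta_I$ vanishes, $X$ is the real permutohedral variety $X_{[n]}$, that is, the closure of $(\R^*)^n/\R^*$ under the maps $y\mapsto[y_I]_{|I|=k}$, $1\le k\le l$.

A point of $X$ consists of an ordered partition of $[n]$ and, on each block, nonzero coordinates $y_i$ given up to a common factor. Coordinates in an earlier block are infinitely larger than those in a later block. For $\emptyset\ne S\subsetneq[n]$, let $D_S\cong X_S\times X_{[n]\setminus S}$ be the hypersurface on which $S$ is a union of initial blocks. The $D_S$ with $|S|=k$ are the \emph{subsystems} on which the $k$-th subdiagonal entry of $L$ vanishes. Their classes $x_S$ generate $H^*(X;\F_2)$, with the defining relations \cite{DJ}
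\begin{equation}\label{relations}
x_Sx_{S'}=0\quad(S,S'\text{ incomparable}),\qquad \sum_{S\ni i}x_S=\sum_{S\ni j}x_S\quad(i,j\in[n]).
\end{equation}

Throughout, $J$ is nonempty and connected, with $a$ nodes to its left and $b$ nodes to its right:
\[
J=\{a+1,\dots,n-b-1\},\qquad s=|J|=n-1-a-b .
\]

\section{Painlev\'e divisors and rational interpolation}\label{s:int}

The relation between Hankel determinants and rational interpolation goes back to Jacobi \cite{Ja}. We need it with zero and infinite values allowed. For $C\subset[n]$ let $T^C=(\R P^1)^C$, with coordinates $y_i=v_i/u_i$, and put $T=T^{[n]}$.

\begin{Definition}
For arbitrary integers $a,b$, let $Z_{a,b}(C)$ be the closed set of $y\in T^C$ for which there are real polynomials $(f,g)\ne(0,0)$ with
\begin{equation}\label{interp}
\deg f\le a,\qquad \deg g\le b,\qquad u_i\,g(\lambda_i)=v_i\,f(\lambda_i)\quad(i\in C).
\end{equation}
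A negative bound means that the polynomial is zero.
\end{Definition}

We shall use three properties of these sets.
\begin{itemize}
\item[(Z1)] They are invariant under $y\mapsto ty$, $t\in\R^*$. The inversion $y_i\mapsto1/y_i$ exchanges $Z_{a,b}$ and $Z_{b,a}$.
\item[(Z2)] If $a\le b$, then $Z_{a,b}(C)$ is invariant under the simultaneous translations $y_i\mapsto y_i+t$, as one sees by replacing $g$ with $g+tf$.
\item[(Z3)] Let $A,B\subset C$ be disjoint. The slice of $Z_{a,b}(C)$ on which $y=\infty$ on $A$ and $y=0$ on $B$ is the image of $Z_{a-|A|,b-|B|}(C\setminus(A\cup B))$ under
\[
y_i\longmapsto y_i\prod_{j\in B}(\lambda_i-\lambda_j)\Big/\prod_{j\in A}(\lambda_i-\lambda_j).
\]
This follows by removing the forced linear factors from $f$ and $g$.
\end{itemize}
For disjoint $A,B\subset[n]$, we denote the corresponding slice of $T$ by $T_{A,B}$.

Put $Z=Z_{a,b}([n])$. Let $K_0\subset T$ be the set of points with at most $a$ nonzero coordinates, and $K_\infty$ the set of points with at most $b$ finite coordinates. They are disjoint subsets of $Z$, and each is a skeleton of a product cell structure on $T$. If $y\in Z$ has more than $b$ zero coordinates, then $g=0$, so $y\in K_0$. Likewise, a point of $Z$ with more than $a$ infinite coordinates lies in $K_\infty$.

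Let $T^{\circ}$ consist of the points with at most $a$ infinite and at most $n-1-a$ zero coordinates. Then $Z\cap T^\circ=Z\setminus(K_0\cup K_\infty)$, and its points have at most $b$ zero coordinates. We define
\[
Y=T^\circ/\R^*,\qquad \overline\Theta=(Z\cap T^\circ)/\R^* .
\]
For $x\in X$, list the blocks in order and take the block which occupies position $k$. Keeping its coordinates, and putting $\infty$ on the earlier blocks and $0$ on the later ones, gives a point $\pi_k(x)\in T/\R^*$. The map $\pi=\pi_{a+1}:X\to Y$ is a morphism of smooth compact real toric varieties.

\begin{Proposition}\label{model}
We have $\Theta_J=\pi^{-1}(\overline\Theta)$, and $\Theta_J\cap D_S=\emptyset$ whenever $|S|\in J$.
\end{Proposition}

\begin{proof}
Suppose that $x\in D_S$ with $|S|=k\in J$. Only the term $I=S$ survives in \eqref{tau}, so $x\notin\Theta_J$. Also $\pi(x)$ has at least $n-k>b$ zero coordinates, so $\pi(x)\notin\overline\Theta$.

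For any other $x$, the positions $a+1,\dots,n-b$ lie in one block, so $\pi_k(x)=\pi(x)$ for all $k\in J$. The homogeneous coordinates $[y_I]_{|I|=k}$ of $x$ are the products $v_Iu_{I^c}$ evaluated at $\pi_k(x)$. For the degrees $(k-1,n-k-1)$ the system \eqref{interp} is square, and its determinant has the Laplace expansion
\[
\sum_{|I|=k}\operatorname{sgn}(I)\,\Delta_I\Delta_{I^c}\,v_Iu_{I^c}.
\]
These coefficients and those of \eqref{tau} are both proportional to $\prod_{i\in I,j\notin I}(\lambda_i-\lambda_j)^{-1}$. Thus $\tau_k(x)=0$ if and only if $\pi(x)$ lies in $Z_{k-1,n-k-1}$.

It remains to show that $Z=\bigcap_{k\in J}Z_{k-1,n-k-1}$. By induction on $|J|$ it suffices to prove $Z_{a,b+1}\cap Z_{a+1,b}\subset Z_{a,b}$ for $a+b+2<n$. Let $(f,g)$ and $(f_1,g_1)$ solve the two problems. The polynomial $fg_1-f_1g$ has degree less than $n$ and vanishes at every $\lambda_i$, so it is zero. If neither pair had degrees at most $(a,b)$, we would have $\deg f_1g=a+b+2>\deg fg_1$, a contradiction.
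\end{proof}

The next lemma underlies all our computations.

\begin{Lemma}\label{cells}
Let $a,b$ be any integers with $a+b<N=|C|$, and take coefficients in any field. The restriction $H^*(T^C)\to H^*(Z_{a,b}(C))$ is surjective, and
\[
\dim H^j(Z_{a,b}(C))=\begin{cases}\binom Nj,& j\le\max(a,b),\\[2pt] \binom N{a+b+1-j},& j>\max(a,b).\end{cases}
\]
Equivalently, $H_\delta(T^C\setminus Z_{a,b}(C))$ injects into $H_\delta(T^C)$. It is zero if $N-\delta\le\max(a,b)$, and otherwise has codimension $\binom{N}{\delta-s}$, where $s=N-1-a-b$.
\end{Lemma}

\begin{proof}
The two forms are equivalent by Poincar\'e duality. We use induction on $N$, and assume $a\le b$ by (Z1). If $a<0$, then $Z_{a,b}(C)$ is the $b$-skeleton of the torus and the assertion is clear.

Otherwise choose $i\in C$ and put $C'=C\setminus\{i\}$. By (Z2) and (Z3), the pair $(T^C,Z_{a,b}(C))$ is the union of a closed part $\{y_i=\infty\}$ and an open part $\{y_i\ne\infty\}$, homeomorphic respectively to
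\begin{equation}\label{split}
(T^{C'},Z_{a-1,b}(C'))\qquad\text{and}\qquad \R\times(T^{C'},Z_{a,b-1}(C')).
\end{equation}
Let $z^N_{a,b}(t)$ be the asserted Poincar\'e polynomial. Pascal's rule gives $z^N_{a,b}=z^{N-1}_{a-1,b}+t\,z^{N-1}_{a,b-1}$. By induction, the compactly supported Poincar\'e polynomials of $Z_{a,b}(C)$ and of its complement are therefore bounded, coefficient by coefficient, by $z^N_{a,b}$ and $(1+t)^N-z^N_{a,b}$. These bounds add up to the Poincar\'e polynomial of $T^C$. Hence both are equalities, and the connecting maps in the long exact sequence vanish.
\end{proof}

\begin{Proposition}
The homeomorphism type of $\Theta_J$ does not depend on the spectrum.
\end{Proposition}

\begin{proof}
Let $\lambda'$ be another spectrum. Choose a homeomorphism $\varphi$ of $\mathbb C$ which commutes with conjugation, is the identity outside a compact set, and is the translation by $\lambda_i'-\lambda_i$ near each $\lambda_i$. The function $\psi_i(z)=(\lambda'_i-\varphi(z))/(\lambda_i-z)$ extends continuously and without zeros to the Riemann sphere, with $\psi_i(\infty)=1$.

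For $y\in Z\cap T^\circ$, both polynomials in \eqref{interp} are nonzero. Counting roots with multiplicity, put
\[
\theta_i(y)=\prod_{g(z)=0}\psi_i(z)\Big/\prod_{f(z)=0}\psi_i(z)\in\R^* .
\]
Two solutions give the same fraction $g/f$, since $a+b<n$. So $\theta_i$ is a function on $\overline\Theta$. It is continuous, because the space of projectivized solutions is proper over $Z\cap T^\circ$ and the roots vary continuously on the sphere. Moving the roots of $f$ and $g$ by $\varphi$ gives a solution for the values $\theta_i(y)y_i$ at the nodes $\lambda'_i$. Thus $x\mapsto\theta(\pi(x))\cdot x$ maps $\Theta_J(\lambda)$ to $\Theta_J(\lambda')$. The same construction with $\varphi^{-1}$ gives its inverse.
\end{proof}

\begin{remark}
This can fail for disconnected $J$. For $A_3$ with $\lambda_4=-\lambda_1$ and $\lambda_3=-\lambda_2$, the curve $\Theta_{\{1,3\}}$ contains the line $y_1=y_4$, $y_2=y_3$ and the conic $\tau_1=0$, $y_1y_4=y_2y_3$. They cross at $(1,1,1,1)$ and at $(1,-1,-1,1)$. So the curve is not the figure eight obtained in \cite{CK} for a generic spectrum.
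\end{remark}

\section{The cohomology ring modulo 2}\label{s:two}

In this section the coefficients are in $\F_2$. Put
\[
Q_{n,a,b}(t)=\sum_{r=0}^{\min(a,b)}\binom nr\,(t^r+t^{r+1}+\dots+t^{a+b-r}),
\]
and define the derangement polynomials $d_i(t)$ by
\[
\sum_{i\ge0}d_i(t)\frac{z^i}{i!}=\Bigl(1-\sum_{k\ge2}(t+\dots+t^{k-1})\frac{z^k}{k!}\Bigr)^{-1}.
\]
Thus $d_0=1$, $d_1=0$, $d_2=t$, $d_3=t+t^2$ and $d_4=t+7t^2+t^3$.

\begin{Theorem}\label{ring}
For every $l$ and every connected $J$, restriction induces a ring isomorphism
\[
H^*(X;\F_2)/(x_S:|S|\in J)\cong H^*(\Theta_J;\F_2).
\]
The Poincar\'e polynomial of this ring is
\begin{equation}\label{poincare}
P_J(t)=\sum_{i=0}^a\sum_{j=0}^b\frac{n!}{i!\,j!\,(n-i-j)!}\,d_i(t)\,d_j(t)\,Q_{n-i-j,\,a-i,\,b-j}(t).
\end{equation}
\end{Theorem}

We first treat $\overline\Theta$ by an equivariant argument in the manner of Kirwan \cite{Ki}. Let $\sigma$ be the involution $y\mapsto-y$ of $T$. Let $\xi_i$ and $\eta_i$ be the equivariant classes of $\{y_i=\infty\}$ and $\{y_i=0\}$. Then
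\[
H^*_\sigma(T)=\F_2[\zeta,\xi_1,\dots,\xi_n]/(\xi_i\eta_i),\qquad \eta_i=\xi_i+\zeta,
\]
and the products $\xi_A=\prod_{i\in A}\xi_i$ form a basis over $H^*_\sigma(\mathrm{pt})=\F_2[\zeta]$.

\begin{Lemma}\label{reduced}
Let $a,b\ge0$ and $a+b<n$. Then
\[
H^*(\overline\Theta)=H_\sigma^*(T)/(\xi_A,\ \eta_B:|A|>a,\ |B|>b),
\]
with Poincar\'e polynomial $Q_{n,a,b}$. This includes the case $a+b=n-1$, in which $\overline\Theta=Y$.
\end{Lemma}

\begin{proof}
Consider
\[
\mu(y)=\sum_i\frac{y_i^2}{1+y_i^2},\qquad Z_-=Z\cap\{\mu\le a+\tfrac12\},\qquad Z_+=Z\cap\{\mu\ge a+\tfrac12\}.
\]
As $t$ runs from $0$ to $\infty$, $\mu(ty)$ increases from the number of infinite coordinates of $y$ to the number of nonzero ones. Hence $\sigma$ acts freely on $Z_-\cap Z_+$ with quotient $\overline\Theta$. The compact sets $tZ_-$ shrink to $K_0$ as $t\to0$, and the inclusions between them are homotopy equivalences. By continuity of cohomology, $H^*_\sigma(Z_-)=H^*_\sigma(K_0)$. Similarly $H^*_\sigma(Z_+)=H^*_\sigma(K_\infty)$.

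By Lemma \ref{cells} and the Leray--Hirsch theorem, the equivariant cohomology rings of $Z$, $K_0$ and $K_\infty$ are quotients of $H^*_\sigma(T)$, and are free over $\F_2[\zeta]$. Since $H^*(\overline\Theta)$ is a torsion module, the connecting map of the Mayer--Vietoris sequence is zero. We obtain
\[
0\to H_\sigma^*(Z)\to H^*_\sigma(K_0)\oplus H^*_\sigma(K_\infty)\to H^*(\overline\Theta)\to0 .
\]
Thus $H^*(\overline\Theta)=H^*_\sigma(T)/(I_0+I_\infty)$, where $I_0$ and $I_\infty$ are the kernels of restriction to $K_0$ and $K_\infty$. On $K_0$, the classes $\xi_A$ with $|A|>a$ vanish and the others form a basis. So $I_0=(\xi_A:|A|>a)$, and likewise $I_\infty=(\eta_B:|B|>b)$. The sequence also gives the Poincar\'e polynomial
\[
\frac1{1-t}\Bigl(\sum_{r\le a}\binom nrt^r+\sum_{r\le b}\binom nrt^r-z^n_{a,b}(t)\Bigr)=Q_{n,a,b}(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}]
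Here $A$ and $B$ denote subsets with $|A|\le a$ and $|B|\le n-1-a$. Write $x^B=x_{[n]\setminus B}$ and $Y_{A,B}=(T_{A,B}\cap T^\circ)/\R^*$. The description of $\pi$ gives
\begin{equation}\label{pullback}
\pi^*\xi_i=\sum_{A\ni i}x_A,\qquad \pi^*\eta_i=\sum_{B\ni i}x^B .
\end{equation}

Consider a point of $Y$ whose coordinates are infinite exactly on $A_0$ and zero exactly on $B_0$. Its fiber is $X_{A_0}\times X_{B_0}$. By \eqref{relations} and \eqref{pullback}, the cohomology of the first factor is generated by the $x_A$ with $\emptyset\ne A\subset A_0$, subject to the incomparability relations and to $\sum_{A\ni i}x_A=0$. By \cite[Corollary 1]{FY}, this ring has a basis consisting of $1$ and the monomials
\[
x_{A_1}^{k_1}\cdots x_{A_r}^{k_r},\qquad A_1\subsetneq\dots\subsetneq A_r\subset A_0,
\]
with $0<k_1<|A_1|$ and $0<k_i<|A_i|-|A_{i-1}|$ for $i>1$. We call $A_r$ the \emph{top} of the monomial, and assign to $1$ the top $\emptyset$. The monomials with top $A$ are counted by $d_{|A|}(t)$. The same statements hold for the $x^B$ and the second factor.

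Let $\omega$ and $\omega'$ be such monomials in the $x_A$ and the $x^B$, with disjoint tops $A$ and $B$. The class $\omega\omega'$ lifts to a class with support in $\pi^{-1}(Y_{A,B})$. It therefore defines a morphism
\[
(\F_2)_{Y_{A,B}}[-\deg\omega\omega']\longrightarrow R\pi_*\F_2 .
\]
By the basis just described, the sum of these morphisms is an isomorphism on every stalk. Proper base change and Proposition \ref{model} now give
\begin{equation}\label{decomp}
H^*(X)=\bigoplus_{\omega,\omega'}H^*(Y_{A,B})\,\omega\omega',\qquad
H^*(\Theta_J)=\bigoplus_{\omega,\omega'}H^*(\overline\Theta\cap Y_{A,B})\,\omega\omega',
\end{equation}
compatibly with restriction.

The set $\overline\Theta\cap Y_{A,B}$ is empty if $|B|>b$. Otherwise, by (Z3), it is a copy of $\overline\Theta$ with the parameters $(n-|A|-|B|,a-|A|,b-|B|)$. Lemma \ref{reduced} then gives \eqref{poincare} and the surjectivity of restriction.

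The same lemma shows that the kernel is generated by the classes $\omega\omega'\pi^*\eta_{B'}$, where $B'$ is disjoint from $A\cup B$ and $|B\cup B'|>b$. Expand such a class by \eqref{pullback}. In a nonzero term, the upper indices form a chain whose largest member $B''$ contains $B\cup B'$. Then $b<|B''|\le n-1-a$, which means that $|[n]\setminus B''|\in J$. So the kernel lies in the stated ideal. The opposite inclusion follows from Proposition \ref{model}.
\end{proof}

\section{The Betti numbers in characteristic different from 2}\label{s:odd}

In this section the coefficients are in a field $\F$ of characteristic different from 2. Define the Euler numbers by $\sum e_{2j}z^{2j}/(2j)!=\sec z$, and put
\[
m=\lfloor a/2\rfloor+\lfloor b/2\rfloor,
\]
\[
\kappa=\sum_{0\le 2i\le a}\ \sum_{0\le 2j\le b}(-1)^{m-i-j}\frac{n!\,e_{2i}e_{2j}}{(2i)!\,(2j)!\,(n-2i-2j)!}\binom{n-2i-2j}{a+b-2m-1}.
\]
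Note that $\kappa=0$ when $a$ and $b$ are even. We call $J$ \emph{exceptional} if $a$ and $b$ are both odd and at least 5.

\begin{Theorem}\label{odd}
For every $l$ and every connected $J$, the numbers $h^j=\dim H^j(\Theta_J;\F)$ satisfy
\[
h^j=\binom n{2j}e_{2j}\quad(j<m),\qquad h^{m+1}\ge\kappa,\qquad h^j=0\quad(j>m+1).
\]
If $J$ is not exceptional, then $h^{m+1}=\kappa$ and
\[
h^m=\kappa+(-1)^m\Bigl(P_J(-1)-\sum_{j<m}(-1)^j\binom n{2j}e_{2j}\Bigr).
\]
In that case $H_*(\Theta_J;\mathbb Z)$ has no odd torsion.
\end{Theorem}

We shall compare two spectral sequences, for $H^*(X,\Theta_J)$ and $H^*(X)$, and compute their rows by a regularity estimate on projective space.

\subsection{Two spectral sequences}
Let $\widetilde T$ be the real permutohedral variety with coordinates $y_0,\dots,y_n$. Let $\rho:\widetilde T\to T$ be given by $(y_i/y_0)_i$, and let $\phi:\widetilde T\to X$ forget $y_0$. The involution $\sigma$ lifts to $y_0\mapsto-y_0$. Put
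\[
U=T\setminus Z,\qquad U'=T\setminus(K_0\cup K_\infty).
\]

\begin{Lemma}\label{chain}
The map $H_c^{j+1}(\rho^{-1}U)^\sigma\to H_c^{j+1}(\rho^{-1}U')^\sigma$ can be identified with $H^j(X,\Theta_J)\to H^j(X)$.
\end{Lemma}

\begin{proof}
A fiber of $\phi$ is a chain of circles, one for each block, and $\sigma$ reflects each circle. The map $(\phi,\mu\circ\rho)$ identifies $\widetilde T/\sigma$ with $X\times[0,n]$. The open set $\rho^{-1}(U')/\sigma$ meets each segment $\{x\}\times[0,n]$ in an open interval containing $(a,n-b)$.

If $\rho(\tilde x)\in Z\cap U'$, then $\rho(\tilde x)$ represents $\pi(\phi(\tilde x))$. The same holds if $\rho(\tilde x)\in U'$ and $\phi(\tilde x)\in\Theta_J$, because then the positions $a+1,\dots,n-b$ lie in one block. By Proposition \ref{model}, $\rho^{-1}U$ is therefore the part of $\rho^{-1}U'$ over $X\setminus\Theta_J$.

The inclusions of $X\times(a,n-b)$ and $(X\setminus\Theta_J)\times(a,n-b)$ in the two quotients induce isomorphisms on the compactly supported cohomology of each fiber, and hence globally. Since $2$ is invertible, the cohomology of a quotient by $\sigma$ is the invariant part.
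\end{proof}

An \emph{even flag} $c$ is a pair of chains $A_1\subsetneq\dots\subsetneq A_i=A$ and $B_1\subsetneq\dots\subsetneq B_j=B$ of nonempty subsets of $[n]$ of even size, with $A\cap B=\emptyset$. Empty chains are allowed, with $A$ or $B$ then empty. We put $|c|=i+j$ and $T_c=T_{A,B}$. The role of even subsets in real blow-ups is familiar from \cite{Ra,He}, and the decomposition by characters used below is standard for real toric varieties \cite{CP}.

\begin{Lemma}\label{spectral}
For an open semialgebraic set $O\subset T$ there is a natural spectral sequence
\[
\bigoplus_{|c|=r}H_\delta(O\cap T_c)\ \Longrightarrow\ H_c^{n-r-\delta}(\rho^{-1}O).
\]
Its first differential is the alternating sum of the maps obtained by deleting a member of $c$. If $O$ is invariant under $\sigma$, the action on the limit corresponds to $(-1)^n\sigma_*$ on the first page.
\end{Lemma}

\begin{proof}
The boundary hypersurfaces of $\widetilde T$ lie over the slices $T_{A,\emptyset}$ and $T_{\emptyset,B}$. The Jacobian of $\rho$ vanishes along them to the orders $|A|-1$ and $|B|-1$. Let $D$ be the union of those of even index size, and let $\iota$ be the inclusion of its complement. An orientation of $T$ trivializes the orientation sheaf $\mathrm{or}$ of $\widetilde T$ outside $D$.

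The nonempty intersections of components of $D$ are indexed by the even flags, and map onto the $T_c$. The Mayer--Vietoris resolution of $\iota_!\F$ thus gives morphisms
\[
\mathcal K\longrightarrow R\rho_*\iota_!\F\longrightarrow R\rho_*\mathrm{or},\qquad \mathcal K^r=\bigoplus_{|c|=r}\F_{T_c}.
\]
We claim that the composite is an isomorphism on stalks. Locally everything is a product of the contributions of the infinite and the zero coordinates. So it suffices to consider one factor $X_{A_0}$ of a fiber, with $A_0\ne\emptyset$.

The group $\{\pm1\}^{A_0}$ acts on this factor, with quotient a permutohedron $\Pi$. Its facets $\Pi_A$ are indexed by $\emptyset\ne A\subsetneq A_0$, and we put $\Pi_{A_0}=\Pi$. Let the group act on $\mathrm{or}$ so that the orientation pulled back from $T$ is invariant. The element equal to $-1$ exactly on $A$ fixes the points over $\Pi_A$, and acts on the stalks there by $(-1)^{|A|-1}$. For the character indexed by $I\subset A_0$, the isotypic part of $H^*(X_{A_0};\mathrm{or})$ is therefore
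\[
H^*\Bigl(\Pi,\ \bigcup_{|A\setminus I|\text{ even}}\Pi_A\Bigr).
\]
The nerve of this union is the order complex of the nonempty $A\subset A_0$ with $|A\setminus I|$ even. If $I\ne\emptyset$, it is contractible through $A\subset A\cup I\supset I$, so the group vanishes. If $I=\emptyset$, the group is also the invariant part for $\iota_!\F$. It is computed by the stalk of $\mathcal K$, since all faces of $\Pi$ are contractible. This proves the claim.

Now take the hypercohomology spectral sequence of $\mathcal K$ on $O$, dualize, and apply Poincar\'e duality on $\rho^{-1}O$. The sign appears because $\sigma$ multiplies the orientation of $T$ by $(-1)^n$.
\end{proof}

Let $E\to E'$ be the invariant parts of these spectral sequences for $U\subset U'$. We label the rows by $w=n-\delta$. By Lemma \ref{chain}, the term in row $w$ and column $r$ contributes to $H^j(X,\Theta_J)$ or $H^j(X)$ in the \emph{degree}
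\[
j=w-1-r .
\]

Write $C=[n]\setminus(A\cup B)$, so that $H_\delta(T_{A,B})=\bigwedge^\delta\F^C$. By Lemma \ref{cells}, $H_\delta(U\cap T_{A,B})$ is a subspace of codimension $\binom{|C|}{\delta-s}$ if
\begin{equation}\label{range}
|A|\le\alpha:=w-1-b,\qquad |B|\le\beta:=w-1-a,
\end{equation}
and is zero otherwise. As $\sigma_*=(-1)^\delta$ on it, only the rows with even $w$ occur in $E$.

For $E'$, note that $K_0$ and $K_\infty$ meet $T_c$ in skeleta of dimensions $a-|A|$ and $b-|B|$. Put $k=|C|-\delta$, so that $k\equiv w$ modulo 2. In the exact sequence for $H^k_c(U'\cap T_c)$, the involution acts by $(-1)^i$ on $H^i$ of the torus and of the skeleta. The invariant part is thus as follows.
\begin{itemize}
\item For even $w$, it is $\bigwedge^\delta\F^C$ if \eqref{range} holds, and zero otherwise.
\item For odd $w$, it is zero unless $0\le k-1\le\min(a-|A|,b-|B|)$.
\end{itemize}

\subsection{The coefficient modules}
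Let $\mathsf S=\F[z_1,\dots,z_n]$. A system of vector spaces $M(C)$, increasing with $C\subset[n]$, defines the squarefree $\mathsf S$-module $\bigoplus_{\nu\in\mathbb N^n}M(\operatorname{supp}\nu)$, in the sense of \cite{Ya}. Its Koszul homology lies in squarefree multidegrees. In multidegree $W\subset[n]$ it is the homology of the complex
\[
K(W;M)=\bigoplus_{C\subset W}M(C),
\]
whose differential is the signed sum of the inclusions. So the module has Castelnuovo--Mumford regularity at most $N$ if these complexes are exact in all positions $|C|>N$. The system $\bigwedge^\delta\F^C$ gives a free module $\Lambda_\delta$ generated in degree $\delta$.

\begin{Lemma}\label{module}
Suppose that $\delta\ge s-1$ and $\alpha,\beta\ge0$, and put $N_\delta=n-\alpha-\beta=2\delta+1-s$. For $A,B$ of any parity satisfying \eqref{range}, the subspace
\[
M_\delta(C)=H_\delta(U\cap T_{A,B})\subset{\textstyle\bigwedge^\delta}\F^C
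\]
depends only on $C$. If we put $M_\delta(C)=0$ for $|C|<N_\delta$, the module $M_\delta\subset\Lambda_\delta$ has regularity at most $N_\delta$.
\end{Lemma}

\begin{proof}
The signs of the factors in (Z3) depend only on $C$. Hence the subspace depends only on $C$ and $|A|$, and it suffices to compare $(A\cup\{i\},B)$ with $(A,B\cup\{i\})$ when both satisfy \eqref{range}. These give the slices $U_\infty$ and $U_0$ of $U\cap T_{A,B}$ at $y_i=\infty$ and $y_i=0$. By symmetry, assume $a-|A|\le b-|B|$. A compact cycle in $U_\infty$ persists in the slices with large finite $y_i$. By (Z2) it can then be moved into $U_0$ without changing its class in the torus. So one subspace contains the other, and they have the same dimension.

For the regularity we use induction on $\delta$, starting from $M_{s-1}=\Lambda_{s-1}$. Let $\delta\ge s$, $|C|\ge N_\delta$ and $i\in C$. We claim that contraction with the $i$-th coordinate gives an exact sequence
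\begin{equation}\label{gysin}
0\to M_\delta(C\setminus\{i\})\to M_\delta(C)\to M_{\delta-1}(C\setminus\{i\})\to0 .
\end{equation}
Choose $A,B$ for $C$, again with $a-|A|\le b-|B|$. By \eqref{split} there is a Gysin sequence
\[
H_\delta(U_0)\to H_\delta(U\cap T_{A,B})\to H_{\delta-1}(U_\infty).
\]
It injects termwise into the corresponding sequence for the torus, so it is short exact. Its last term is $M_{\delta-1}(C\setminus\{i\})$, because $\alpha$ and $\beta$ increase by one when $\delta$ decreases by one. Its first term is $M_\delta(C\setminus\{i\})$ if $|B|<\beta$. If $|B|=\beta$, our assumption forces $|A|=\alpha$, and both spaces are zero. This proves \eqref{gysin}.

For $i\in W$, the sequence \eqref{gysin} gives a quasi-isomorphism from $K(W;M_\delta)$ to the part of $K(W\setminus\{i\};M_{\delta-1})$ in positions at least $N_\delta-1$. It lowers positions by one. Since $N_{\delta-1}=N_\delta-2$, induction shows that $K(W;M_\delta)$ is exact in positions greater than $N_\delta$.
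\end{proof}

\subsection{A vanishing lemma}
Let $\mathsf R\subset\mathsf S$ be the subring of even polynomials, with the grading of $\mathsf S$. It is a Koszul algebra \cite{BM}. Thus in the minimal free resolution $G$ of $\F$ over $\mathsf R$, the module $G_i$ is generated in degree $2i$. Inverting the squarefree Hilbert series $\cosh z$ shows that $G_i$ has $e_{2i}$ generators in each squarefree multidegree of size $2i$; see also \cite{APPRV}.

In squarefree multidegrees, the generators of the normalized bar resolution are the chains of even sets, and its differential deletes members. The bar resolution is the direct sum of $G$ and of trivial graded complexes. So for even $w$ with $\alpha,\beta\ge0$, the homology of row $w$ of the first page is the multidegree $(1,\dots,1)$ part of the homology of
\begin{equation}\label{row}
G_{\le p}\otimes_{\mathsf R}G_{\le q}\otimes_{\mathsf R}M,\qquad p=\lfloor\alpha/2\rfloor,\quad q=\lfloor\beta/2\rfloor,\quad p+q=w-2-m .
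\end{equation}
Here $M=\Lambda_\delta$ for $E'$. For $E$ we have $M=M_\delta$ if $\delta\ge s-1$, and $M=\Lambda_\delta$ otherwise.

\begin{Lemma}\label{vanish}
Let $M$ be a finitely generated torsion-free graded $\mathsf S$-module of regularity at most $N$, and let $n\ge2p+2q+N$. For $i\ge1$, the degree $n$ part of $G_{\le p}\otimes G_{\le q}\otimes M$ has no homology in position $p+q-i$, provided that
\[
n+i\ge2p+2q+N+2 .
\]
If $p=0$ or $q=0$, this last condition can be omitted.
\end{Lemma}

\begin{proof}
On $\operatorname{Proj}\mathsf R=\mathbb P^{n-1}_\F$ the complex $G$ becomes an exact complex of vector bundles $\mathcal G_i$, each a sum of copies of $\mathcal O(-2i)$. Put $\mathcal V_0=\mathcal O$ and define $\mathcal V_p$ by
\[
0\to\mathcal V_p\to\mathcal G_p\to\mathcal V_{p-1}\to0 .
\]
Then $\mathcal V_p$ is $(2p+1)$-regular. Indeed, $H^1(\mathcal V_p(2p))=0$ by the exactness of $G$ in degree $2p$. For $i\ge2$, the group $H^i(\mathcal V_p(2p+1-i))$ vanishes by the sequence above and induction on $p$.

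The regularity of the tensor product of a vector bundle and a coherent sheaf is at most the sum of their regularities \cite[Proposition 1.8.9]{La}; the proof there works over any field. Hence $\mathcal V_p\otimes\mathcal V_q\otimes\widetilde M$ is $(2p+2q+N+2)$-regular. The bound drops by one if $p=0$ or $q=0$, because $\mathcal O$ is $0$-regular.

The complex $\mathcal G_{\le p}\otimes\mathcal G_{\le q}\otimes\widetilde M(n)$ is a right resolution of $\mathcal V_p\otimes\mathcal V_q\otimes\widetilde M(n)$. Its terms are sums of sheaves $\widetilde M(k)$ with $k\ge N$. Such a sheaf has no higher cohomology, and its sections are the degree $k$ part of $M$. The homology in question is therefore $H^i(\mathcal V_p\otimes\mathcal V_q\otimes\widetilde M(n))$, which vanishes by regularity.
\end{proof}

\subsection{Proof of Theorem \ref{odd}}
We claim that the only possible terms on the second pages are the following. In the first three lines $w$ is even.
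\[
\begin{array}{c|l|l|l}
 &\text{rows}&\text{degree }j&\text{column }r\\ \hline
\mathrm{(A)}&w\ge2m+4\text{ in }E,\quad w\ge2m+2\text{ in }E'&w/2&w/2-1\\
\mathrm{(B)}&w\le2m+2\text{ in }E,\quad w\le2m\text{ in }E'&m+1&w-2-m\\
\mathrm{(C)}&w\le2m+2\text{ in }E&m+2&w-3-m\\
\mathrm{(D)}&w\text{ odd in }E'&\le m&\le m
\end{array}
\]

For (A), the rows $w\ge2m+4$ of $E$ and $E'$ coincide, since there $\delta<s$. Row $w$ of $E'$ is the sum, over the subsets $W$ of size $w$, of the multidegree $W$ part of $G_{\le p}\otimes G_{\le q}$. For $w\ge2m+2$ we have $0\le2p,2q<w$ and $2p+2q+4>w$. So in this multidegree the sequence
\[
0\to G_{\le p}\otimes G_{\le q}\to G\otimes G\to(G_{>p}\otimes G)\oplus(G\otimes G_{>q})\to0
\]
is exact. The middle complex and each summand on the right have homology $\operatorname{Tor}^{\mathsf R}_{w/2}(\F,\F)_W$, and the induced map is the diagonal. Thus the row has homology only in column $w/2-1$, of dimension $\binom nwe_w$.

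For (B) and (C), apply Lemma \ref{vanish}. In $E'$ take $N=\delta$, which gives vanishing for all $i\ge1$. In $E$ take $N=n-\alpha-\beta$, as allowed by Lemma \ref{module}. This gives vanishing for $i\ge2$. It also gives vanishing for $i=1$, unless $a,b$ are odd and $p,q\ge1$. For $w\le2m$ we have $p\le\lfloor a/2\rfloor-1$ and $q\le\lfloor b/2\rfloor-1$. Hence
\begin{equation}\label{nonexc}
\text{the terms (C) with $w\le2m$ vanish if $J$ is not exceptional.}
\end{equation}

For (D), filter the row by $|A|+|B|$. By the Koszul property, a pair $(A,B)$ contributes only in column $r=(|A|+|B|)/2$. We saw that the even number $2i=|C|-\delta-1$ must satisfy $0\le2i\le\min(a-|A|,b-|B|)$. Therefore $r\le j=2i+r\le m$. This proves the claim.

Each later differential raises $j$ by one and lowers $r$ by at least two. By the table, no such differential starts or ends at a term (A), or at the term (C) with $w=2m+2$. Applying this to $E'$ in the case $a=b=0$ gives
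\begin{equation}\label{henderson}
\dim H^j(X)=\binom n{2j}e_{2j},
\end{equation}
which is Henderson's formula \cite{He}, here over $\F$.

Return to general $a,b$. The table shows that $H^j(X,\Theta_J)=0$ for $j\le m$, which gives $h^j$ for $j<m$. It also shows that $H^j(X,\Theta_J)\to H^j(X)$ is bijective for $j\ge m+3$ and surjective for $j=m+2$. Hence $h^j=0$ for $j>m+1$.

Let $g_0$ and $g_1$ be the dimensions of the terms (B) and (C) in row $2m+2$ of $E$. The kernel of $H^{m+2}(X,\Theta_J)\to H^{m+2}(X)$ consists of the surviving terms (C), so its dimension is at least $g_1$. By \eqref{henderson}, the term (A) in row $2m+2$ of $E'$ is all of $H^{m+1}(X)$. The term (B) in that row of $E$ injects into it, since both are spaces of top cycles of \eqref{row}. The image of $H^{m+1}(X,\Theta_J)$ is the surviving part of this term. Thus
\[
h^{m+1}\ge\binom n{2m+2}e_{2m+2}-g_0+g_1 .
\]
If $J$ is not exceptional, $E$ degenerates at the second page by \eqref{nonexc}, and equality holds.

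The right side is $(-1)^m$ times the difference of the Euler characteristics of row $2m+2$ in $E'$ and in $E$. In this row $p=\lfloor a/2\rfloor$, $q=\lfloor b/2\rfloor$, and $M_\delta(C)$ has codimension $\binom{|C|}{a+b-2m-1}$. By \eqref{row}, the right side is $\kappa$.

The value of $h^m$ follows from $\chi(\Theta_J)=P_J(-1)$. In the nonexceptional case the Betti numbers are the same over $\mathbb Q$ and over every field of odd characteristic, so there is no odd torsion. \qed

\begin{remark}
For exceptional $J$ the theorem determines $h^m-h^{m+1}$, but we have not determined the two numbers separately. Nor have we determined the orders of the 2-primary summands of the integral homology.
\end{remark}

\section{Examples for rank 3, 4 and 5}\label{s:ex}

For $\Theta_{\{k\}}$ we have $(a,b)=(k-1,l-k)$, and $\Theta_{\{k\}}\cong\Theta_{\{l+1-k\}}$ by (Z1). Theorems \ref{ring} and \ref{odd} give the following Betti numbers.
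\[
\begin{array}{c|c|l|l|r}
&k&\text{over }\F_2&\text{over }\mathbb Q&\chi\\ \hline
A_3&1&1,7,1&1,6&-5\\
   &2&1,5,1&1,4&-3\\ \hline
A_4&1&1,21,21,1&1,10,9&0\\
   &2&1,16,16,1&1,10,9&0\\ \hline
A_5&1&1,51,161,51,1&1,15,75&61\\
   &2&1,42,122,42,1&1,15,54&40\\
   &3&1,37,142,37,1&1,15,84&70
\end{array}
\]
For instance, the last line comes from $P_J=Q_{6,2,2}+30\,t\,Q_{4,0,2}+90\,t^2$, with $m=2$ and $\kappa=0$.

The first two lines agree with \cite[Proposition 5.4]{CK}. There $\Theta_{\{1\}}$ is a connected sum of seven projective planes, and $\Theta_{\{2\}}$ is a connected sum of two Klein bottles with two points identified.

\section{The conjectures of Casian and Kodama}\label{s:wall}

\subsection{Divisors of a fixed dimension}
Conjecture 4.2 of \cite{CK} states that, for fixed $k$, the spaces $\Theta_{\{1,\dots,s\}}(A_{k+s})$ with $s\ge1$ are all homeomorphic.

\begin{Corollary}
For each $k\ge2$, no two of these spaces are homotopy equivalent.
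\end{Corollary}

\begin{proof}
Here $a=0$, $b=k$ and $n=k+s+1$. The coefficient of $t$ in \eqref{poincare} is $1+\sum_{j=2}^k\binom nj$, which increases strictly with $s$.
\end{proof}

\subsection{The negative walls}
We recall the definitions of \cite[Section 6]{CK}. The \emph{negative wall} $\tilde\Theta^a_k$ is the closure of the subset of the split Cartan subgroup given, in the closed chamber labeled by a Weyl group element $w$, by the equation $\chi_{w\alpha_k}=-1$. In type $A$, put $r_i=y_i/F'(\lambda_i)$, so that $\tau_1=\sum r_i$. The conditions then read
\[
|r_{w(1)}|\ge\dots\ge|r_{w(n)}|,\qquad r_{w(k)}=-r_{w(k+1)} .
\]
The space $\Theta^a_k$ is obtained by separating certain families of walls inside each component of the Cartan subgroup, according to the rules of \cite[Definition 6.13]{CK}. By rule (a) there, nothing is separated in the component on which all simple root characters are negative. Conjecture 6.18 of \cite{CK} states that $\Theta_{\{k\}}\cong\Theta_k^a$.

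For $k=1$ in type $A$, the rules allow one to permute the positions $3,\dots,n$, and to exchange positions 2 and 3 when their signs agree. These moves connect all the negative walls in a component, so $\Theta^a_1=\tilde\Theta^a_1$. The same holds for $k=l$.

\begin{Proposition}
In type $A_l$, we have $\Theta_{\{k\}}\cong\tilde\Theta^a_k$ for $k=1$ and $k=l$.
\end{Proposition}

\begin{proof}
By inversion of the coordinates, we may take $k=1$. Both spaces are preimages under $\pi_1:X\to\R P^{n-1}$. They are the preimages of the quotients by $\pm1$ of
\begin{align*}
H&=\bigl\{r:\ \textstyle\sum r_i=0,\ \min(\max_i r_i,-\min_i r_i)=1\bigr\},\\
H'&=\bigl\{r:\ \textstyle\max_i r_i=1,\ \min_i r_i=-1\bigr\}.
\end{align*}
For $r\in H'$, replace $r_i$ by $r_i+t\max(0,r_i-\frac12)$ if $t\ge0$, and by $r_i+t\max(0,-r_i-\frac12)$ if $t\le0$. The sum of the new coordinates increases strictly from $-\infty$ to $\infty$, so it vanishes for a unique $t$, which is continuous in $r$. This gives a map $H'\to H$. It is bijective, because $t/2$ is the sum of the largest and the smallest new coordinate, and $r$ is then recovered uniquely.

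The map commutes with $-1$ and multiplies each $r_i$ by a positive continuous function $\theta_i(r)$. Hence $x\mapsto\theta(\pi_1(x))\cdot x$ is the required homeomorphism.
\end{proof}

At the other nodes there is a local obstruction, which is not confined to type $A$.

\begin{Theorem}
Let $\mathfrak g$ be any real split semisimple Lie algebra. Suppose that $\alpha_k$ is one of the two inner nodes of a subdiagram of type $A_4$. Then neither $\Theta^a_k$ nor $\tilde\Theta^a_k$ is homeomorphic to a real algebraic set. In particular, neither is homeomorphic to $\Theta_{\{k\}}$.
\end{Theorem}

\begin{proof}
By a theorem of Sullivan \cite{Su}, the local homology of a real algebraic set has odd Euler characteristic at every point.

Work in the component where all simple root characters are negative, in which the two spaces coincide. Take a point of the closed dominant chamber lying on exactly the four walls of the subdiagram. Near this point, the negative wall is the product of $\R^{l-4}$ with the negative wall for $A_4$ near the center of its component. By symmetry we may take the node to be the second one.

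Three of the five coordinates $r_i$ have one sign and two have the other. Let $p_1\ge p_2\ge p_3$ and $q_1\ge q_2$ be the ordered values of $\log|r_i|$ in the two groups. In $\R^5/\R(1,\dots,1)$ the negative wall is the cone
\[
\{p_2=q_1\}\cup\{p_1=q_2\}.
\]
Each of the two sets meets exactly once every line obtained by adding a constant to the first group. So each is the graph of a homogeneous piecewise linear function on $\R^3$, and its link is a 2-sphere. Their intersection $\{p_1=p_2=q_1=q_2\}$ consists of three rays.

The link of the union therefore has Euler characteristic $2+2-3=1$, and the local homology has Euler characteristic $0$. This remains so after taking the product with $\R^{l-4}$.
\end{proof}

Together with the case $A_3$ treated in \cite{CK}, these results show that Conjecture 6.18 holds in type $A_l$ exactly when $k\in\{1,l\}$ or $l=3$. They do not decide the weaker Conjecture 6.5 of \cite{CK} at the inner nodes.

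\begin{thebibliography}{99}

\bibitem{APPRV} A. Almousa, M. Perlman, A. Pevzner, V. Reiner and K. VandeBogert, \emph{Equivariant resolutions over Veronese rings}, arXiv:2210.16342.

\bibitem{BM} \c S. B\u arc\u anescu and N. Manolache, \emph{Betti numbers of Segre--Veronese singularities}, Rev. Roumaine Math. Pures Appl. \textbf{26} (1981), 549--565.

\bibitem{BDSW} D. Bath, G. Denham, M. Schulze and U. Walther, \emph{Tropical resolutions of configuration hypersurfaces}, arXiv:2605.04252.

\bibitem{CK} L. Casian and Y. Kodama, \emph{Blow-ups of the Toda lattices and their intersections with the Bruhat cells}, arXiv:nlin/0205013.

\bibitem{CKtoric} L. Casian and Y. Kodama, \emph{Toda lattice and toric varieties for real split semisimple Lie algebras}, Pacific J. Math. \textbf{207} (2002), 77--124.

\bibitem{CKinv} L. Casian and Y. Kodama, \emph{Toda lattice, cohomology of compact Lie groups and finite Chevalley groups}, Invent. Math. \textbf{165} (2006), 163--208.

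\bibitem{CP} S. Choi and H. Park, \emph{On the cohomology and their torsions of real toric objects}, Forum Math. \textbf{29} (2017), 543--553.

\bibitem{CY} S. Choi and Y. Yoon, \emph{The cohomology rings of real permutohedral varieties}, arXiv:2308.12693.

\bibitem{DJ} M. Davis and T. Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem{DP} C. De Concini and C. Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem{FY} E. M. Feichtner and S. Yuzvinsky, \emph{Chow rings of toric varieties defined by atomic lattices}, Invent. Math. \textbf{155} (2004), 515--536.

\bibitem{FH} H. Flaschka and L. Haine, \emph{Vari\'et\'es de drapeaux et r\'eseaux de Toda}, Math. Z. \textbf{208} (1991), 545--556.

\bibitem{He} A. Henderson, \emph{Rational cohomology of the real Coxeter toric variety of type A}, in: Configuration Spaces, CRM Series \textbf{14} (2012), 313--326.

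\bibitem{Ja} C. G. J. Jacobi, \emph{\"Uber die Darstellung einer Reihe gegebner Werthe durch eine gebrochne rationale Function}, J. Reine Angew. Math. \textbf{30} (1846), 127--156.

\bibitem{Ki} F. Kirwan, \emph{Cohomology of Quotients in Symplectic and Algebraic Geometry}, Princeton University Press, 1984.

\bibitem{KY} Y. Kodama and J. Ye, \emph{Toda lattices with indefinite metric II: Topology of the iso-spectral manifolds}, Physica D \textbf{121} (1998), 89--108.

\bibitem{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{Ra} E. M. Rains, \emph{The homology of real subspace arrangements}, J. Topol. \textbf{3} (2010), 786--818.

\bibitem{Su} D. Sullivan, \emph{Combinatorial invariants of analytic spaces}, in: Proceedings of Liverpool Singularities Symposium I, Lecture Notes in Math. \textbf{192} (1971), 165--168.

\bibitem{Ya} K. Yanagawa, \emph{Alexander duality for Stanley--Reisner rings and squarefree $\mathbb N^n$-graded modules}, J. Algebra \textbf{225} (2000), 630--645.

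\end{thebibliography}

\end{document}
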